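\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Regular foliations on Fano fibrations with large fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to B$ be a fibration in Fano complete intersections whose relative dimension is large compared to $\dim B$. Assume that the Euler number of $B$ is not zero. We prove that every regular foliation on $X$, of any rank, is the pullback or a lift of a regular foliation on $B$. This yields Touzet's conjecture for a class of rationally connected manifolds with no positivity condition on $-K_X$ or on $-K_\cF$. We also classify the regular foliations on all projective bundles over surfaces with nonzero Euler number.
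\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic foliations without singularities are rare on complex projective manifolds, and one hopes to describe them through the fibrations given by the minimal model program. On surfaces this was done by Brunella \cite{Bru97}. In higher dimension, Ou proved that a regular foliation $\cF$ with $-K_\cF$ nef is the pullback of a foliation with numerically trivial canonical class, by a locally trivial fibration with rationally connected fibers \cite{Ou25}. For regular foliations of codimension one, a minimal model program was recently developed in \cite{CS26}.

When nothing is assumed on $K_\cF$, the basic open problem is a conjecture of Touzet (see \cite{Dru17} and \cite{Fig21}). It predicts that \emph{every regular foliation on a rationally connected projective manifold is induced by a smooth morphism with rationally connected fibers}. The conjecture is known for surfaces \cite{Bru97}, for rational homogeneous spaces (\cite{Ghy96}, \cite{LBP15}), and more generally when $-K_X$ is nef and big, by a theorem of Druel \cite{Dru17}. Figueredo treated codimension one foliations on threefolds with $-K_X$ nef \cite{Fig21}. These results in dimension at least three all need $-K_X$ to be nef, which is a strong restriction on a rationally connected manifold.

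In this paper we study Mori fiber spaces on which neither $-K_X$ nor $-K_\cF$ has a sign. Let $B$ be a projective manifold of dimension $m\geqslant1$, and let $\pi\colon\bP(V)\to B$ be the bundle of lines in a vector bundle $V$ of rank $n+e+1$, where $n\geqslant 1$ and $e\geqslant0$. Let $X\subseteq\bP(V)$ be the zero scheme of a section of
\[
\bigoplus_{i=1}^e\cO(d_i)\otimes\pi^*M_i,\qquad d_i\geqslant2,\qquad \sum_{i=1}^e(d_i-1)\leqslant n,
\]
where the $M_i$ are line bundles on $B$. We call $f\colon X\to B$ a \emph{Fano complete intersection fibration} if $X$ is smooth and all fibers are reduced of dimension $n$. Singular fibers are allowed, and $V$ and the $M_i$ are arbitrary. The case $e=0$ is that of projective bundles.

A regular foliation $\cF$ on $X$ can come from a regular foliation $\cG$ on $B$ in two ways. It is a \emph{pullback} if $\cF=f^{-1}\cG$. It is a \emph{lift} if $\mathrm df$ induces an isomorphism $\cF\cong f^*\cG$. Our main result says that there is nothing else once the fibers are large.

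\begin{thm}\label{thm:main}
Let $f\colon X\to B$ be a Fano complete intersection fibration of relative dimension $n\geqslant 8m^2(m+1)^2$, where $m=\dim B$. Assume that $c_m(B)\neq0$. Then every regular foliation on $X$ is a pullback or a lift.

For foliations of rank one, it is enough to assume that some Chern number of $B$ is not zero.
\end{thm}

The bound depends only on $\dim B$. Neither a lower bound on $n$ nor a condition on $B$ can be avoided, see Examples \ref{ex:geodesic} and \ref{ex:elliptic}. For projective bundles over surfaces, we remove the bound and find all the exceptions.

\begin{thm}\label{thm:surface}
Let $S$ be a smooth projective surface with $c_2(S)\neq0$, and let $X=\bP(V)\to S$ be a projective bundle of relative dimension $n\geqslant1$. Let $\cF$ be a regular foliation on $X$ which is neither a pullback nor a lift. Then $S$ is $\bP^2$ or a quotient of the unit ball, $X\cong\bP(T_S)$, and $\cF$ is the geodesic foliation of a holomorphic projective connection on $S$.
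\end{thm}

These theorems give the following cases of the conjecture, in every rank and codimension.

\begin{cor}\label{cor:touzet}
Touzet's conjecture holds for $X$ in the following situations.
\begin{enumerate}
\item $X$ is a projective bundle over a smooth rational surface.
\item $X\to B$ is as in Theorem \ref{thm:main}, and $B$ is a rationally connected manifold for which the conjecture holds. For instance, $B$ can be a projective space, a rational surface, or a weak Fano manifold with nonzero Euler number.
\end{enumerate}
\end{cor}

Item (2) applies to a general hypersurface of bidegree $(l,d)$ in $\bP^m\times\bP^{n+1}$, with $l\geqslant1$, $2\leqslant d\leqslant n+1$ and $n$ large. If $m\geqslant2$ and $l\geqslant m+2$, then $-K_X$ is not even pseudoeffective. For $d=n+1$, this family contains birationally rigid fiber spaces of Pukhlikov \cite{Puk14}. We do not settle Touzet's conjecture in general. In particular, our method says nothing about other birational models of these manifolds.

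As in \cite{Bru97} and \cite{Dru17}, we start from Bott's vanishing theorem. Druel applies it to the powers of $c_1(\cN)$, where $\cN$ is the normal bundle, after showing that this class is semiample. We have no semiampleness, so we use all the Chern classes of $\cN$. We encode them in a rational function with coefficients in $H^*(B,\bC)$, whose poles are few compared to $n$. If $\cF$ does not come from $B$, then one of these poles has negative real part, and so it cannot come from $T_X$. Isolating this pole forces $c_m(B)$ to vanish. Factoring Chern polynomials is a classical device for bundles on projective spaces (see \cite{OSS80}); here we apply it to the ring on which Bott's theorem holds.

Section \ref{section:foliation} contains the facts on foliations that we use. In Section \ref{section:fibration}, we reduce both theorems to computing the degree of $K_\cF$ on the fibers. Section \ref{section:algebra} is purely algebraic, and is applied in Section \ref{section:large} to large fibers. Projective bundles over surfaces are studied in Section \ref{section:surface}. The statements above are deduced in Section \ref{section:proof}.

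\section{Regular foliations}\label{section:foliation}

A regular foliation on a projective manifold $X$ is a subbundle $\cF\subseteq T_X$ closed under the Lie bracket. We denote its rank by $r$, its normal bundle $T_X/\cF$ by $\cN$, and the rank of $\cN$ by $q$. Its canonical class is $K_\cF=-c_1(\cF)$.

The first item below is Bott's theorem \cite{Bot70}. We recall its proof, which also gives the second item.

\begin{lemma}\label{lemma:bott}
Let $\cF$ be a regular foliation on a projective manifold $X$.
\begin{enumerate}
\item A homogeneous polynomial of degree larger than $q$ in the Chern classes of $\cN$ vanishes in $H^*(X,\bC)$. Here $c_j$ has degree $j$.
\item Let $Z\subseteq X$ be an irreducible subvariety of dimension $n$ with $c_1(\cN)^n\cdot Z\neq0$. Then $\cF\cap T_Z=0$ at a general point of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $\cF$ has independent first integrals $w_1,\dots,w_q$. Let $J$ be the ideal of smooth forms generated by the $\mathrm dw_i$. The frames of $\cN$ dual to $(\mathrm dw_i)$ define local flat connections, which we glue by a partition of unity. In these frames the connection matrices have entries in $J$. Since $\mathrm dJ\subseteq J$, so do the curvature matrices. Hence a Chern form of degree $j$ lies in $J^j$. Item (1) follows from $J^{q+1}=0$. If $T_Z\to\cN$ has rank less than $n$ at every smooth point of $Z$, then $J^n$ restricts to zero there. This proves item (2).
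\end{proof}

We need two results on rationally connected leaves.

\begin{thm}[{\cite[Corollary 2.11]{Hor07}}]\label{thm:stability}
If a regular foliation on a projective manifold has a compact rationally connected leaf, then it is induced by a smooth morphism with rationally connected fibers.
\end{thm}

\begin{thm}[{\cite{BM16}, \cite[Theorem 1]{KST07}}]\label{thm:BM}
Let $\cF$ be a regular foliation of rank one on a projective manifold. If $K_\cF$ is not nef, then some leaf of $\cF$ is a smooth rational curve.
\end{thm}

\begin{example}\label{ex:geodesic}
Let $B$ be $\bP^m$ or a smooth compact ball quotient, with $m\geqslant 2$. The tangent lifts of the lines, respectively of the complex geodesics, form a regular foliation of rank one on $\bP(T_B)$. Its canonical bundle is $\cO(1)$, so it is neither a pullback nor a lift. Here $c_m(B)\neq0$ and $n=m-1$.
\end{example}

\begin{example}\label{ex:elliptic}
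Let $B$ be an elliptic curve with a nonzero vector field $\partial$, and let $k\geqslant1$. Choose $v\in H^0(\bP^n,T_{\bP^n}(k))$ with finitely many zeros, and $s\in H^0(\bP^n,\cO(k))$ vanishing at none of them. Then $v+s\partial$ defines a regular foliation on $B\times\bP^n$ which is neither a pullback nor a lift. Here $n$ is arbitrary. For $n=1$ these are turbulent foliations (see \cite{Bru97}).
\end{example}

\section{Foliations on complete intersection fibrations}\label{section:fibration}

Let $f\colon X\to B$ be a Fano complete intersection fibration, and let $h=c_1(\cO(1))$. The morphism $f$ is flat with connected fibers, and its general fiber is a Fano manifold. As the fibers are reduced, $f$ is a submersion at a general point of every component of every fiber. We often omit $f^*$ in front of cohomology classes.

\begin{lemma}\label{lemma:lefschetz}
The restriction $H^i(\bP(V),\bQ)\to H^i(X,\bQ)$ is bijective for $i<n$.
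\end{lemma}

\begin{proof}
We may assume $e>0$. Each fiber of $\bP(V)\setminus X\to B$ is smooth of dimension $n+e$, and is covered by $e$ affine open subsets. Its cohomology therefore vanishes in degrees at least $n+2e$. By Poincar\'e duality, its cohomology with compact support vanishes in degrees at most $n$. The Leray spectral sequence gives $H^i_c(\bP(V)\setminus X,\bQ)=0$ for $i\leqslant n$, and the lemma follows.
\end{proof}

From now on we assume that $e=0$ or $n\geqslant3$. Then $H^2(X,\bQ)=H^2(B,\bQ)\oplus\bQ h$. For a regular foliation $\cF$ on $X$, we define the number $k$ by
\[
K_\cF-kh\in H^2(B,\bQ).
\]

\begin{prop}\label{prop:reduction}
Assume that $\cF$ is not a pullback. Then the following properties hold.
\begin{enumerate}
\item $c_1(\cN)$ is a positive multiple of a class $\eta=h+a$ with $a\in H^2(B,\bQ)$.
\item We have $r\leqslant m$ and $k\geqslant0$.
\item If $k=0$, then $\cF$ is a lift.
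\end{enumerate}
\end{prop}

\begin{proof}
The first step is close to an argument of \cite[Section 2]{Dru17}. We write $c_1(\cN)=\lambda h+a'$ with $a'\in H^2(B,\bQ)$. Through a general point of a general fiber $F$, there is a curve $\gamma\colon\bP^1\to F$ with $\gamma^*T_F$ ample (see \cite[IV.3, V.2]{Kol96}). Then $\gamma^*T_X$ is nef, and so is its quotient $\gamma^*\cN$. Thus $\lambda\geqslant0$.

Suppose that $\lambda=0$. Then $\gamma^*\cN$ is trivial, so the map $\gamma^*T_F\to\gamma^*\cN$ is zero. Hence the general fibers are tangent to $\cF$, and $\cF=f^{-1}\cG$ for a foliation $\cG$ on $B$ by \cite[Lemma 6.7]{AD13}. Over any $b\in B$ there is a point where $f$ is a submersion. Near this point, the first integrals $w_1,\dots,w_q$ of $\cF$ descend to independent first integrals of $\cG$ near $b$. So $\cG$ is regular and $\cF$ is a pullback. This contradiction proves item (1).

If $Z$ is a component of a fiber, then $\eta^n\cdot Z=h^n\cdot Z>0$. By Lemma \ref{lemma:bott}, the map $\mathrm df\colon\cF\to f^*T_B$ is injective at a general point of $Z$. Thus $r\leqslant m$, and the induced section
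\[
s\in H^0\Big(X,f^*{\bigwedge}^rT_B\otimes\cO_X(K_\cF)\Big)
\]
is not identically zero on any fiber. In particular $k\geqslant0$.

Assume that $k=0$. A fiber is reduced and connected, and $K_\cF$ is numerically trivial on it. Hence a nonzero section of $\cO_X(K_\cF)$ on a fiber has no zero, and any two such sections are proportional. It follows that $s$ vanishes nowhere, and that the subspace $\mathrm df(\cF_x)\subseteq T_{B,f(x)}$ depends only on $f(x)$. Since $f_*\cO_X=\cO_B$, the morphism from $X$ to the Grassmann bundle of $T_B$ factors through $B$. We obtain a subbundle $\cG\subseteq T_B$ with $\cF\cong f^*\cG$. Local sections of $\cG$ lift to sections of $\cF$, compatibly with brackets. Therefore $\cG$ is a regular foliation.
\end{proof}

Proposition \ref{prop:reduction} leaves us with the case $k>0$. We will use the following notation. The Chern roots of $f^*V\otimes\cO(1)$ are written $\eta+\varepsilon_i$, and
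\[
v_j\in H^{2j}(B,\bQ)
\]
is the $j$-th elementary symmetric function of the $\varepsilon_i$. The Euler sequence and the normal sequence of $X$ give, in the Grothendieck group,
\begin{equation}\label{eq:N}
\cN=f^*T_B+f^*V\otimes\cO(1)-\cO_X-\sum_{i=1}^e\cO(d_i)\otimes f^*M_i-\cF .
\end{equation}

\section{Rational functions over local algebras}\label{section:algebra}

In this section, $A$ is a finite dimensional commutative local $\bC$-algebra, whose maximal ideal $I$ satisfies $I^{m+1}=0$. For a linear subspace $W\subseteq A$, we set $W(x)=W\otimes_\bC\bC(x)$. An element of $A(x)$ lies in $W(x)$ if and only if its Laurent coefficients at infinity lie in $W$. In this case, its Laurent coefficients at every point lie in $W$. Both facts are seen by applying the linear forms which vanish on $W$.

For a monic polynomial $C\in A[x]$, we denote by $\overline C\in\bC[x]$ its reduction modulo $I$. Then $C$ is invertible in $A(x)$, since
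\begin{equation}\label{eq:inverse}
\frac1C=\sum_{l=0}^m\frac{(\overline C-C)^l}{\overline C^{\,l+1}} .
\end{equation}
Let $\Psi$ be a quotient of two monic polynomials. Its \emph{power sums} $p_j\in A$ are defined by the expansion at infinity
\[
\frac{\Psi'}{\Psi}=\sum_{j\geqslant0}p_jx^{-j-1},\qquad\text{that is,}\qquad
\Psi=x^{p_0}\exp\Big(-\sum_{j\geqslant1}\frac{p_j}{jx^j}\Big).
\]
Thus, for any unital subalgebra $R\subseteq A$,
\begin{equation}\label{eq:log}
\Psi\in R(x)\quad\Longleftrightarrow\quad\Psi'/\Psi\in R(x).
\end{equation}
We write $R_\Psi$ for the unital subalgebra generated by all the $p_j$.

\begin{lemma}\label{lemma:denominator}
Let $C\in A[x]$ be monic of degree $s$. Then $\overline C^{\,m+1}C'/C$ is a polynomial. If $C=\sum_ja_j(x-z)^{s-j}$ with $z\in\bC$ and $a_j\in I^j$, then $(x-z)^{m+1}C'/C$ is already a polynomial.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:inverse}. In the second case, Newton's identities give $C'/C=\sum_jb_j(x-z)^{-j-1}$ with $b_j\in I^j$. The terms with $j>m$ vanish.
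\end{proof}

\begin{lemma}\label{lemma:span}
Assume that $D\Psi'/\Psi$ is a polynomial for some nonzero $D\in\bC[x]$ of degree at most $\ell$. Then $R_\Psi$ is spanned by $1$ and by the products $p_{j_1}\cdots p_{j_s}$ with $j_1+\cdots+j_s\leqslant m\ell$.
\end{lemma}

\begin{proof}
The assumption says that $(p_j)_{j\geqslant0}$ satisfies a linear recurrence of order at most $\ell$ with complex coefficients. Hence $R_\Psi$ is generated by $p_1,\dots,p_\ell$. After subtracting scalars, these generators lie in $I$, and any product of more than $m$ of them is zero.
\end{proof}

The next lemma is the key point. If $\Psi=U/C$, then $U$ is obviously a combination of the coefficients of $C$ over $R_\Psi(x)$. A pole of $\Psi$ away from the zeros and poles of $U$ allows us to discard the last coefficient.

\begin{lemma}\label{lemma:pole}
Let $C=\sum_{j=0}^r\gamma_jx^{r-j}$ be monic, and let $z\in\bC$ be a root of $\overline C$. Let $U$ be a quotient of two monic polynomials whose reductions do not vanish at $z$. Set $\Psi=U/C$ and $R=R_\Psi$. Then $U\in W(x)$, where
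\[
W=\gamma_0R+\cdots+\gamma_{r-1}R .
\]
\end{lemma}

\begin{proof}
By Hensel's lemma, $C=C_1C_2$ with $C_1$ and $C_2$ monic, $\overline C_1(z)\neq0$, and $\overline C_2=(x-z)^\mu$ for some $\mu\geqslant1$. The functions $U'/U$ and $C_1'/C_1$ are regular at $z$. The function $C_2'/C_2$ vanishes at infinity and has no pole other than $z$. So $-C_2'/C_2$ is the polar part of $\Psi'/\Psi$ at $z$, and it belongs to $R(x)$. By \eqref{eq:log}, we get $C_2\in R[x]$.

Now divide $C$ by $C_2$. The coefficient of $x^{r-\mu-i}$ in the quotient $C_1$ is an $R$-linear combination of $\gamma_0,\dots,\gamma_i$. Since $i\leqslant r-\mu\leqslant r-1$, all coefficients of $C_1$ lie in $W$. Finally $U=C_1\cdot C_2\Psi$, and $C_2\Psi\in R(x)$.
\end{proof}

\section{Fibrations with large fibers}\label{section:large}

We return to the setting of Section \ref{section:fibration}. Let $\nu$ be the number of distinct integers among $d_1,\dots,d_e$.

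\begin{prop}\label{prop:large}
Assume that $n\geqslant m(m+1)(m+\nu+2)$. Let $\cF$ be a regular foliation on $X$ which is neither a pullback nor a lift. Then $c_m(B)=0$. If $r=1$, then all Chern numbers of $B$ vanish.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reduction}, we have $1\leqslant r\leqslant m$ and $k>0$. We set $A^i=H^{2i}(B,\bC)$ and $A=\bigoplus_iA^i$. We write $A^{\leqslant l}$ for $A^0\oplus\cdots\oplus A^l$. The algebra $A$ satisfies the assumptions of Section \ref{section:algebra}.

\medskip
\noindent\emph{Step 1. The rational function attached to $\cN$.}
Let $t$ be a variable of degree one. By Lemma \ref{lemma:lefschetz} and since $2m<n$, the graded homomorphism
\[
A[t]\to H^{2*}(X,\bC),\qquad t\mapsto\eta,
\]
is surjective in degrees at most $m$. The characteristic polynomial of a bundle $E$ of rank $s$ is $\sum_j(-1)^jc_j(E)x^{s-j}$. For the bundles $f^*T_B$, $f^*V\otimes\cO(1)$, $\cO(d_i)\otimes f^*M_i$ and $\cF$, we lift these polynomials to homogeneous monic elements of $A[t][x]$, namely
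\begin{align*}
\widetilde C_B&=\sum_j(-1)^jc_j(B)x^{m-j}, &
\widetilde C_V&=\sum_j(-1)^jv_j(x-t)^{n+e+1-j},\\
\widetilde D_i&=x-d_it-\mu_i, &
\widetilde C_\cF&=\sum_j\widetilde\gamma_j\,x^{r-j}.
\end{align*}
Here $\mu_i\in A^1$, and $\widetilde\gamma_j\in A[t]$ is a homogeneous lift of $(-1)^jc_j(\cF)$. Consider
\[
\widetilde\Psi=\frac{\widetilde C_B\,\widetilde C_V}{x\,\widetilde D_1\cdots\widetilde D_e\,\widetilde C_\cF}
\]
as a Laurent series in $1/x$. Its $j$-th power sum $P_j\in A[t]$ is homogeneous of degree $j$. By \eqref{eq:N}, the image of $P_j$ in $H^{2j}(X,\bC)$ is $j!\ch_j(\cN)$.

We now put $t=1$, and we drop the tildes to denote the results. In this way we obtain
\[
\Psi=\frac{U}{C_\cF}\in A(x),\qquad U=\frac{C_B\,C_V}{x\,D_1\cdots D_e}.
\]
The power sums of $\Psi$ are $p_j=P_j(1)$, and the coefficients of $C_\cF$ satisfy $\gamma_j\in A^{\leqslant j}$. Let $R=R_\Psi$. By Lemma \ref{lemma:denominator}, the function $\Psi'/\Psi$ becomes a polynomial after multiplication by
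\[
\Big(x\,(x-1)\,\overline C_\cF(x)\prod_{d\in\{d_1,\dots,d_e\}}(x-d)\Big)^{m+1}.
\]
This polynomial has degree at most $(m+1)(m+\nu+2)$. By Lemma \ref{lemma:span} and the assumption on $n$, the algebra $R$ is spanned by the products $p_{j_1}\cdots p_{j_s}$ with $j_1+\cdots+j_s\leqslant n$, the empty product included.

\medskip
\noindent\emph{Step 2. Bott's theorem on the base.}
Let $\sigma=\sum_{l=0}^mf_*(\eta^{n+l})\in A$. Its component $\sigma_0\in A^0$ is the degree of the fibers, so it is not zero. We claim that
\begin{equation}\label{eq:bott-base}
\sigma R\subseteq A^{\leqslant m-r}.
\end{equation}
If $P\in A[t]$ is homogeneous of degree $n+l$, then by the projection formula $f_*(P(\eta))$ is the component of $\sigma P(1)$ in $A^l$. Let $w=j_1+\cdots+j_s\leqslant n$, let $l>m-r$, and take
\[
P=t^{\,n+l-w}P_{j_1}\cdots P_{j_s}.
\]
Since $\eta$ is proportional to $c_1(\cN)$, the class $P(\eta)$ is a polynomial in the Chern classes of $\cN$. Its degree $n+l$ exceeds $q=n+m-r$, so it vanishes by Lemma \ref{lemma:bott}. Hence $\sigma p_{j_1}\cdots p_{j_s}$ has no component in $A^l$. These products span $R$, and \eqref{eq:bott-base} follows.

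\medskip
\noindent\emph{Step 3. Conclusion.}
We have $\overline C_\cF=x^r+kx^{r-1}+\cdots$ with $k>0$. Therefore $\overline C_\cF$ has a root $z$ with negative real part. The reductions of the numerator and of the denominator of $U$ vanish only at $0$, at $1$ and at the $d_i$. So Lemma \ref{lemma:pole} applies, and all Laurent coefficients of $U$ lie in $A^{\leqslant r-1}\cdot R$.

The residue of $U$ at $0$ is the product of $c_m(B)$ with a unit of $A$. This is a nonzero scalar multiple of $c_m(B)$. Together with \eqref{eq:bott-base}, this gives
\[
\sigma_0\,c_m(B)=\sigma\,c_m(B)\in A^{\leqslant r-1}\cdot A^{\leqslant m-r}\subseteq A^{\leqslant m-1}.
\]
Thus $c_m(B)=0$.

If $r=1$, then Lemma \ref{lemma:pole} says that $U\in R(x)$. By \eqref{eq:log}, we have $U'/U\in R(x)$. The polar part of $U'/U$ at $0$ is $C_B'/C_B-1/x$. Using \eqref{eq:log} again, we see that all Chern classes of $B$ belong to $R$. If $\alpha\in A^m$ is a product of such classes, then $\sigma_0\alpha=\sigma\alpha\in A^{\leqslant m-1}$ by \eqref{eq:bott-base}. Hence $\alpha=0$.
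\end{proof}

\section{Projective bundles over surfaces}\label{section:surface}

In this section $X=\bP(V)$. We consider a regular foliation $\cF$ on $X$ which is neither a pullback nor a lift. Then $k$ is the degree of $K_\cF$ on a line in a fiber, so it is a positive integer. The classes $1,\eta,\dots,\eta^n$ form a basis of $H^*(X,\bC)$ over $H^*(B,\bC)$, and
\begin{equation}\label{eq:grothendieck}
\eta^{n+1}+v_1\eta^n+\cdots+v_{n+1}=0 .
\end{equation}
The largest possible rank can be handled over any base.

\begin{lemma}\label{lemma:top-rank}
If $r=m$, then $c_m(B)=0$.
\end{lemma}

\begin{proof}
Here $q=n$. Lemma \ref{lemma:bott} gives $\eta^{n+1}=0$, so all the $v_j$ with $j\geqslant1$ vanish by \eqref{eq:grothendieck}. It also gives $\eta^{n+1-j}c_j(\cN)=0$ for $1\leqslant j\leqslant n$, which forces $c_j(\cN)\in\bC\eta^j$. Therefore
\[
c(\cF)=c(B)\,\frac{(1+\eta)^{n+1}}{c(\cN)}=c(B)\,(1-k\eta+g_2\eta^2+\cdots+g_n\eta^n)
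\]
with $g_j\in\bC$. The coefficient of $\eta$ in the equation $c_{m+1}(\cF)=0$ is $-k\,c_m(B)$.
\end{proof}

\subsection{Numerical relations in rank one}
For the rest of the section, $B=S$ is a surface and $r=1$. We write
\[
K=K_S,\qquad c_2=c_2(S),\qquad u=v_1,\qquad K_\cF=k\eta-c,
\]
with $c\in H^2(S,\bQ)$. Since $c_1(\cN)=(n+1+k)\eta+u-K-c$ is proportional to $\eta$, we have
\[
c=u-K.
\]
From \eqref{eq:grothendieck} we get $f_*\eta^n=1$, $f_*\eta^{n+1}=-u$ and $f_*\eta^{n+2}=u^2-v_2$. The last number is zero by Lemma \ref{lemma:bott}. Hence $\sum\varepsilon_i^2=-u^2$.

For $j\geqslant2$, set $Q_j=j!\ch_j(\cN)-\big(n+1-(-k)^j\big)\eta^j$. By \eqref{eq:N},
\[
Q_j=j\big(u-(-k)^{j-1}c\big)\eta^{j-1}-\binom j2\big(u^2+(-k)^{j-2}c^2\big)\eta^{j-2}+Y_j,
\]
where $Y_2=K^2-2c_2$ and $Y_j=0$ for $j>2$. By Lemma \ref{lemma:bott}, every monomial of degree $n+2$ in $\eta$ and the $Q_j$ vanishes. The monomials $Q_2\eta^n$ and $Q_3\eta^{n-1}$ give
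\begin{align}
c_2&=-u^2-(k+1)\,u\cdot c,\label{eq:Q2}\\
0&=2u^2-k^2\,u\cdot c-kc^2.\label{eq:Q3}
\end{align}

\begin{lemma}\label{lemma:n2}
If $n\geqslant2$, then $c_2=0$.
\end{lemma}

\begin{proof}
The monomials $Q_2^2\eta^{n-2}$ and $Q_4\eta^{n-2}$ give
\[
u^2+2k\,u\cdot c+k^2c^2=0,\qquad 5u^2+2k^3\,u\cdot c+3k^2c^2=0 .
\]
With \eqref{eq:Q3}, we have three linear equations in $u^2$, $u\cdot c$ and $c^2$. Their determinant is
\[
\pm2k^2(2k^3+2k^2-6k-5).
\]
It is not zero, because the last factor is odd. Thus $u^2=u\cdot c=0$, and $c_2=0$ by \eqref{eq:Q2}.
\end{proof}

\subsection{Ruled threefolds}
Assume now that $n=1$. We introduce two rational divisor classes on $S$ and a number,
\[
T=K-(k+2)u,\qquad\Lambda=K+T,\qquad y=\frac{k+2}{k}\,u^2 .
\]
Equation \eqref{eq:Q3} reads $(k+2)\,u\cdot K=K^2+(k-1)y$. With \eqref{eq:Q2}, it follows that
\begin{align}
K\cdot T&=-(k-1)y,\label{eq:KT}\\
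\Lambda^2&=(k^2-2k+4)\,y,\label{eq:Lambda}\\
(k+2)\,c_2&=(k+1)K^2-(2k+1)\,y.\label{eq:c2}
\end{align}
We also have $f_*(K_\cF^2)=k\Lambda$. In particular, $\Lambda$ is nef if $K_\cF$ is nef.

Let $\theta\colon\cF\to f^*T_S$ be the restriction of $\mathrm df$. It does not vanish identically on any fiber, since such a fiber would be a leaf and we would have $k=-2$.

\begin{lemma}\label{lemma:theta}
\begin{enumerate}
\item If $y\neq0$, then $kT$ is the class of an effective divisor, possibly zero. If moreover $T\equiv0$, then $\theta$ vanishes nowhere.
\item If $y=0$ and $K_\cF$ is nef, then $K^2\leqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the divisorial part of the zero scheme of $\theta$. It contains no fiber. Its class is $\delta\eta+\beta$ with $\beta\in H^2(S,\bQ)$ and $0\leqslant\delta\leqslant k$, and $\delta=0$ only if $D=0$. Along the support of $D$, the line bundles $\cF$ and $T_{X/S}$ coincide. Hence the class
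\[
w=K_\cF-K_{X/S}=(k+2)\eta+K
\]
satisfies $D\cdot w=0$ in $H^4(X,\bQ)$. The equation $f_*(D\cdot w)=0$ gives $\beta=-\delta T/(k+2)$. Then
\[
0=D\cdot w\cdot\eta=-\delta\Big((k+2)u^2+\frac{K\cdot T}{k+2}\Big)=-\delta y\,\frac{k^2+k+1}{k+2}.
\]
So $\delta y=0$.

Dividing $\theta$ by the equation of $D$, we get a section $\theta'$ of $f^*T_S\otimes\cO_X(K_\cF-D)$. Its zero scheme $\Theta$ is empty or of pure dimension one, and contains no fiber. The class of $\Theta$ is the second Chern class of this bundle, and we compute
\begin{equation}\label{eq:Theta}
f_*\Theta=(k-\delta)\Big(\Big(1+\frac{\delta}{k+2}\Big)\Lambda-K\Big).
\end{equation}

If $y\neq0$, then $D=0$ and $f_*\Theta=kT$. As $\Theta$ contains no fiber, it is empty when $T\equiv0$. This proves item (1).

Assume that $y=0$ and that $K_\cF$ is nef. Then $\Lambda$ is nef, $\Lambda^2=0$ and $K\cdot\Lambda=K^2$. If $\delta<k$, we intersect \eqref{eq:Theta} with $\Lambda$ and obtain $K^2\leqslant0$. If $\delta=k$, then $\cO_X(K_\cF-D)=f^*L$ with $L\equiv\frac{k+1}{k+2}\Lambda$, and $\theta'$ comes from a section of $T_S\otimes L$. This section has no zero, so it defines a regular foliation on $S$. Lemma \ref{lemma:bott} gives
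\[
0=(L-K)^2=-\frac{k}{k+2}K^2 .
\]
This proves item (2).
\end{proof}

\begin{prop}\label{prop:ruled}
Assume that $n=1$ and $c_2\neq0$. Then $k=1$, the morphism $\theta$ vanishes nowhere, and $S$ is $\bP^2$ or a ball quotient.
\end{prop}

\begin{proof}
\emph{Case 1: $K_\cF$ is not nef.} By Theorems \ref{thm:BM} and \ref{thm:stability}, the foliation is induced by a smooth $\bP^1$-fibration $X\to Y$. Let $F$ be a fiber of $f$, and consider the ruled surface $\Sigma=F\times_YX\to F$. Its diagonal section has normal bundle $\cF|_F$, of degree $-k$. The natural morphism $\Sigma\to X\to S$ contracts this section. It does not contract the rulings, because no fiber of $f$ is a leaf. The orthogonal of the section in $N^1(\Sigma)$ is a line on which the intersection form is positive. Hence $\Sigma\to S$ is surjective, and $S$ is a rational surface of Picard number one. So $S\cong\bP^2$.

Now \eqref{eq:c2} gives $y=3$. By \eqref{eq:KT} and \eqref{eq:Lambda}, the equality $(K\cdot\Lambda)^2=K^2\Lambda^2$ becomes $(4-k)^2=3(k^2-2k+4)$. Thus $k=1$. Then $T\equiv0$ by \eqref{eq:KT}, and we conclude by Lemma \ref{lemma:theta}.

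\medskip
\emph{Case 2: $K_\cF$ is nef.} Then $\Lambda$ is nef, so $y\geqslant0$ by \eqref{eq:Lambda}. From \eqref{eq:c2} we get
\begin{equation}\label{eq:ineq}
(k+2)\,c_2\leqslant(k+1)K^2 .
\end{equation}
If $S$ is uniruled and irrational, then $K^2\leqslant0$ and $K^2\leqslant2c_2$. With \eqref{eq:ineq}, this forces $K^2=c_2=0$, which is excluded. All other surfaces have $c_2\geqslant0$. Therefore $c_2>0$ and $K^2>0$, and $S$ is rational or of general type.

Suppose that $S$ is rational. Then $-K$ is big by Riemann--Roch, so
\[
0\leqslant-K\cdot\Lambda=(k-1)y-K^2<(k-1)y .
\]
In particular $y>0$. Moreover $y<K^2$ by \eqref{eq:c2}. Hence
\[
(K\cdot\Lambda)^2<(k-1)^2y^2<(k^2-2k+4)\,y\,K^2=K^2\Lambda^2 .
\]
This contradicts the Hodge index theorem.

So $S$ is of general type. By Lemma \ref{lemma:theta}, we have $y>0$ and $kT$ is effective. Let $K_0$ be the pullback of the canonical class of the minimal model of $S$. It is nef, $K-K_0$ is effective, and $K_0\cdot K=K_0^2\geqslant K^2$. Therefore
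\[
-(k-1)y=K\cdot\Lambda-K^2\geqslant K_0\cdot\Lambda-K^2=K_0\cdot T+(K_0^2-K^2)\geqslant0 .
\]
It follows that $k=1$, that $K\cdot T=0$, and that $S$ is minimal. Since $T^2=T\cdot\Lambda\geqslant0$, the Hodge index theorem gives $T\equiv0$. By Lemma \ref{lemma:theta}, $\theta$ vanishes nowhere. Finally $K^2=3y$ by \eqref{eq:Lambda}, and so $K^2=3c_2$ by \eqref{eq:c2}. A minimal surface of general type with this property is a ball quotient, by \cite{Yau77} and \cite{Miy84}.
\end{proof}

\section{Proofs of the theorems}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sum(d_i-1)\leqslant n$, the number $\nu$ of distinct degrees satisfies $\nu(\nu+1)/2\leqslant n$. So $\nu\leqslant\sqrt{2n}$. Set $M=m(m+1)$. The assumption $n\geqslant8M^2$ gives $M\nu\leqslant n/2$ and $M(m+2)\leqslant2M^2\leqslant n/2$. Hence $n\geqslant M(m+\nu+2)$, and the theorem follows from Proposition \ref{prop:large}.
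\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
By Proposition \ref{prop:reduction} and Lemma \ref{lemma:top-rank}, we have $r=1$. By Lemma \ref{lemma:n2}, we have $n=1$. Proposition \ref{prop:ruled} shows that $S$ is $\bP^2$ or a ball quotient, and that $\theta$ makes $\cF$ a subbundle of $f^*T_S$ of degree $-1$ on the fibers. The induced morphism $X\to\bP(T_S)$ has degree one on each fiber, so it is an isomorphism.

Let $(z,w)$ be local coordinates on $S$, and let $p=\mathrm dw/\mathrm dz$ be the affine coordinate on the fibers. Then $\cF$ is generated by $\partial_z+p\,\partial_w+\varphi\,\partial_p$ for some holomorphic function $\varphi(z,w,p)$. After division by $p$, this vector field extends across $p=\infty$. So $\varphi$ is a polynomial of degree at most three in $p$. The equations $w''=\varphi(z,w,w')$ of this shape are exactly the geodesic equations of holomorphic projective connections (for these connections on surfaces, see \cite{KO80}).
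\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:touzet}]
A rational surface has positive Euler number. The conjecture holds for rational surfaces by \cite{Bru97}, and for weak Fano manifolds by \cite{Dru17}. So in all cases the base $B$ satisfies the conjecture. By Theorem \ref{thm:stability}, it suffices to find one compact rationally connected leaf of a given regular foliation $\cF$ on $X$.

If $\cF$ is neither a pullback nor a lift, then by Theorems \ref{thm:main} and \ref{thm:surface} we are in the situation of Proposition \ref{prop:ruled}, with $S$ rational. Its proof shows that we are in Case 1, where the leaves are smooth rational curves.

Otherwise $\cF$ comes from a regular foliation $\cG$ on $B$, and $\cG$ is induced by a smooth morphism $\psi\colon B\to Y$ with rationally connected fibers. If $\cF=f^{-1}\cG$, then a general fiber of $\psi\circ f$ is a leaf. It is rationally connected by \cite{GHS03}. If $\cF$ is a lift, then local vector fields tangent to $\cG$ lift to vector fields tangent to $\cF$. Their flows lift as well, since $f$ is proper. Thus every leaf of $\cF$ is a covering of a fiber of $\psi$. Rationally connected manifolds are simply connected, so this covering is an isomorphism.
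\end{proof}

\end{document}
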